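\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Inverse source problem with data at the initial time]{The sharp Gevrey threshold for an inverse source problem for diffusion and fractional diffusion equations with data at the initial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R11, 35K20, 35B60}
\keywords{Inverse source problem, Fractional diffusion equation, Duhamel's principle, Titchmarsh's theorem, Gevrey class}

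\begin{abstract}
We study the determination of $f$ in $\partial_t^\alpha u+Au=f(x)R(x,t)$, $0<\alpha<2$, from the initial state and lateral Cauchy data, when $R(\cdot,0)$ does not vanish. Even for the heat equation, uniqueness for a general factor $R$ is a long-standing question. We show that the answer depends on the Gevrey order of $R$ in time. Below the order $2/\alpha$, data on an arbitrary part of the boundary determine $f$. Above this order uniqueness fails, even with data on the whole boundary. In particular it fails for smooth positive $R$.
\end{abstract}

\maketitle

\section{Introduction}

Recovering a source from measurements taken at a distance is a basic problem for both classical and anomalous diffusion. We begin with some notation. For $\gamma>0$ put $g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$, and let $*$ be convolution in time over $(0,t)$. Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a smooth bounded domain, and let
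\[
Au=-\operatorname{div}(a(x)\nabla u)+q(x)u .
\]
Here $a$ is a smooth, real symmetric, uniformly positive definite matrix on $\mathbb R^n$, and $q\in L^\infty(\Omega)$ is real. For $0<\alpha<2$ we consider
\begin{equation}\label{eq}
\left\{\begin{aligned}
\partial_t^\alpha u+Au&=f(x)R(x,t)&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u&=0\quad(\text{and }\partial_tu=0\text{ if }\alpha>1)&&\text{at }t=0,
\end{aligned}\right.
\end{equation}
where $\partial_t^\alpha$ is the Caputo derivative. The case $\alpha=1$ is the parabolic equation.

\begin{problem}\label{prob}
Let $R$ be known, with $|R(\cdot,0)|\ge r_0>0$, and let $\Sigma\subset\partial\Omega$ be nonempty and relatively open. Does $\partial_\nu u=0$ on $\Sigma\times(0,T)$ imply $f=0$?
\end{problem}

In 1981, Bukhgeim and Klibanov \cite{BK} introduced Carleman estimates into problems of this type. In 1998, Imanuvilov and Yamamoto \cite{IY98} proved Lipschitz stability for $\alpha=1$, with arbitrary $\Sigma$ and $R$ of finite smoothness, provided that the state is known at an interior time $t_0\in(0,T)$. The method uses the equation on both sides of $t_0$. The case $t_0=0$ is Problem \ref{prob}, and it has long been regarded as open; see \cite{Y09,IY24}.

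The partial answers known to us rely on a special structure of $R$. In 1992, Klibanov \cite{K92} treated coefficient problems, in which $R$ itself solves an autonomous parabolic equation, by transforming them into hyperbolic problems. This requires geometric conditions on $\Sigma$; see also \cite{IY24}. Later, Imanuvilov and Yamamoto \cite{IYell} allowed arbitrary $\Sigma$ in the coefficient problem by a reduction to an elliptic equation, for initial values with rapidly decaying Fourier coefficients.

For $\alpha\ne1$ less is known; see the survey \cite{LLY}. In 2012, Yamamoto and Zhang \cite{YZ} used a Carleman estimate for $\alpha=1/2$, again with data at an interior time. In 2013, Miller and Yamamoto \cite{MY} transformed a fractional coefficient problem into a hyperbolic one. If $R$ depends only on $t$, uniqueness follows from Duhamel's principle and unique continuation \cite{JLLY,KSXY}. We know of no earlier answer to Problem \ref{prob} for a general factor $R(x,t)$, positive or negative.

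A related problem is treated in the work of Jia, Peng and Yang \cite{JPY}, which follows Liu, Rundell and Yamamoto \cite{LRY}. They determine the \emph{temporal} factor of a separated source in three moves. Duhamel's principle expresses $u$ through an auxiliary solution $v$ whose initial datum is the spatial factor. Titchmarsh's theorem carries the vanishing of the measurement through this representation. Finally, a strong maximum principle forbids $v$ to vanish.

Our argument has a similar outline, but concerns the \emph{spatial} factor of a source that is not separated. There is no longer a convolution formula. However, Duhamel's principle survives up to an exponentially small error, and this accuracy is enough for the lemma on which Titchmarsh's theorem rests. Since $f$ has no sign, the maximum principle is replaced by an elliptic Carleman estimate. The contributions are as follows.
\begin{itemize}
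\item If $R$ is of Gevrey order less than $2/\alpha$ in time, for instance analytic, Problem \ref{prob} has a positive answer for every $A$, $\Sigma$ and $T$ (Theorem \ref{thm:unique}).
\item For $A=-\Delta$, there is a smooth positive $R$, lying in every Gevrey class of order greater than $2/\alpha$, for which the answer is negative even when $\Sigma=\partial\Omega$ (Theorem \ref{thm:counter}).
\item The same example gives two different potentials with identical positive initial state, source and lateral Cauchy data (Corollary \ref{cor}).
\end{itemize}
The critical order $2/\alpha$ itself is only partly decided; see Remark \ref{rem:end}.

Several tools are borrowed. The passage to a wave equation is a form of the transforms used in \cite{K92,MY}. The use of the FBI transform to turn a wave equation into an elliptic one goes back to Robbiano \cite{Rob}. The last step of the uniqueness proof is the Bukhgeim--Klibanov argument for an elliptic equation, as in \cite{IYell}. In our setting the existence of the elliptic solution is not assumed. It is deduced from the vanishing of the data.

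The paper is organized as follows. Section \ref{sec:pre} contains the definitions and a trace estimate. Duhamel's principle is established in Section \ref{sec:duh}. Uniqueness is proved in Section \ref{sec:uni}, and the counterexample is constructed in Section \ref{sec:non}. The Appendix collects three classical results.

\section{Preliminaries}\label{sec:pre}

\subsection{Gevrey classes}
Throughout the paper,
\[
\beta=2/\alpha>1 .
\]
The letters $C,c$ denote positive constants that may change from line to line. We write $R\in G^\mu$ if $R\in C^\infty([0,T];L^\infty(\Omega))$ and
\[
\sup_{0\le t\le T}\|\partial_t^kR(\cdot,t)\|_{L^\infty(\Omega)}\le C^{k+1}k!^{\mu},\qquad k\ge0 .
\]
By Stirling's formula, every $R\in G^\mu$ with $\mu<\beta$ has the following property: for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{G}
\sup_{0\le t\le T}\|\partial_t^kR(\cdot,t)\|_{L^\infty(\Omega)}\le m_k:=C_\varepsilon\,\varepsilon^k\,\Gamma(\beta k+1),\qquad k\ge0 .
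\end{equation}
We put $R_k=\partial_t^kR(\cdot,0)$.

\subsection{Concept of solutions}\label{sec:sol}
Let $f\in L^2(\Omega)$. A solution of \eqref{eq} is a function $u\in L^2(0,T;H^2(\Omega)\cap H_0^1(\Omega))$ such that
\begin{equation}\label{int}
u=g_\alpha*(fR-Au)\quad\text{on }(0,T).
\end{equation}

A boundary observation can be reduced to an interior one. Suppose that $\partial_\nu u=0$ on $\Sigma\times(0,T)$. Push a small part of $\Sigma$ outwards to obtain a larger smooth domain. On the added part set $u=0$, $f=0$, $q=0$ and $R=1$. The extended function is a solution in the larger domain, and it vanishes on an open subset for all $t$. Hence it suffices to study the condition
\begin{equation}\label{obs}
u=0\quad\text{in }\omega\times(0,T),
\end{equation}
where $\omega\Subset\Omega$ is nonempty and open.

\subsection{A trace estimate}
Let $P=-\partial_y^2+A$ and $Q_Y=\Omega\times(-Y,Y)$. Let $\gamma>0$ and the weight $\varphi$ be those of Lemma \ref{lem:carl}. They satisfy
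\begin{equation}\label{weight}
\begin{gathered}
1\le\varphi(x,0)\le e^\gamma,\qquad \varphi(x,y)\le\varphi(x,0)-cy^2,\\
\varphi(x,y)\le e^{-\gamma}\quad\text{for }|y|\ge Y/2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:trace}
Let $w\in H^1(Q_Y)$ vanish on $\partial\Omega\times(-Y,Y)$ and in $\omega\times(-Y,Y)$, and let $Pw\in L^2(Q_Y)$. Then, for $\tau\ge\tau_0$,
\[
\int_\Omega e^{2\tau\varphi(x,0)}\big(|w|^2+|\partial_yw|^2\big)(x,0)\,dx
\le C\int_{Q_Y}e^{2\tau\varphi}|Pw|^2+Ce^{2\tau e^{-\gamma}}\|w\|_{H^1(Q_Y)}^2 .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-Y,Y)$ equal to $1$ for $|y|\le Y/2$. By elliptic regularity, $W=\chi(y)w$ belongs to $H^2(Q_Y)$. Integrate $\partial_y[e^{2\tau\varphi}(|W|^2+|\partial_yW|^2)]$ over $\Omega\times(0,Y)$. This bounds the left side by
\[
C\int_{Q_Y}e^{2\tau\varphi}\big(\tau|W|^2+\tau|\partial_yW|^2+\tau^{-1}|\partial_y^2W|^2\big).
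\]
By Lemma \ref{lem:carl}, this is at most $C\int e^{2\tau\varphi}|PW|^2$. Finally, $PW-\chi Pw=-2\chi'\partial_yw-\chi''w$ is supported where $\varphi\le e^{-\gamma}$.
\end{proof}

\section{Duhamel's principle for a non-separated source}\label{sec:duh}

Assume \eqref{G} and define
\begin{equation}\label{S}
S(z)=\sum_{k\ge1}R_k\,\frac{z^{\beta k-1}}{\Gamma(\beta k)},\qquad -\frac\pi2<\arg z<\frac{3\pi}2 .
\end{equation}
Since $\varepsilon$ in \eqref{G} is arbitrary, the series converges in $L^\infty(\Omega)$, uniformly on bounded sets. Thus $S$ is holomorphic. Since $\beta>1$, it is also continuous up to $z=0$.

Let $v\in C([0,\infty);H_0^1(\Omega))\cap C^1([0,\infty);L^2(\Omega))$ be the solution of the wave equation
\begin{equation}\label{wave}
\partial_s^2v+Av=fS(s),\qquad v(0)=0,\qquad \partial_sv(0)=fR_0 .
\end{equation}

\begin{theorem}\label{thm:duh}
Let $u$ solve \eqref{eq}, with $R$ satisfying \eqref{G}. For every $L>0$, as $\rho\to+\infty$ and with $\lambda=\rho^\beta$,
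\begin{equation}\label{duh}
\Big\|\lambda\int_0^Te^{-\lambda t}u(t)\,dt-\int_0^Le^{-\rho s}v(s)\,ds\Big\|_{L^2(\Omega)}=O(e^{-L\rho/2}).
\end{equation}
Consequently, \eqref{obs} implies $v=0$ in $\omega\times(0,\infty)$.
\end{theorem}

\begin{proof}
We first compare the sources. We claim that, in $L^\infty(\Omega)$,
\begin{equation}\label{src}
\lambda\int_0^Te^{-\lambda t}R\,dt-R_0-\int_0^Le^{-\rho s}S(s)\,ds=O(e^{-L\rho/2}).
\end{equation}
Let $L\rho\ge1$ and $N=\lceil L\rho\rceil$, and choose $\varepsilon=e^{-1}(4\beta L)^{-\beta}$ in \eqref{G}. For $1\le k\le N$ we have $\Gamma(\beta k+1)\le(\beta k)^{\beta k}\le(2\beta L\rho)^{\beta k}$. Therefore
\begin{equation}\label{mk}
m_k(2/\lambda)^k\le m_k(2/\rho)^{\beta k}\le C_\varepsilon e^{-k},\qquad 0\le k\le N .
\end{equation}
We use the elementary bound
\[
\int_\ell^\infty e^{-ps}g_\kappa(s)\,ds\le e^{-p\ell/2}(2/p)^\kappa,\qquad \ell,p,\kappa>0 .
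\]
Together with Taylor's formula, it gives
\[
\Big\|\lambda\int_0^Te^{-\lambda t}R\,dt-\sum_{k<N}R_k\lambda^{-k}\Big\|_{L^\infty}
\le m_N\lambda^{-N}+2e^{-\lambda T/2}\sum_{k<N}m_k(2/\lambda)^k .
\]
Termwise integration of \eqref{S} gives
\[
\Big\|\int_0^Le^{-\rho s}S\,ds-\sum_{1\le k<N}R_k\lambda^{-k}\Big\|_{L^\infty}
\le e^{-L\rho/2}\sum_{k<N}m_k(2/\rho)^{\beta k}+C_\varepsilon\sum_{k\ge N}(\varepsilon L^\beta)^k .
\]
Both right sides are $O(e^{-L\rho/2})$, by \eqref{mk}, $\varepsilon L^\beta\le e^{-1}$ and $\beta>1$. This proves \eqref{src}.

Now put $U=\int_0^Te^{-\lambda t}u\,dt$ and $V=\int_0^Le^{-\rho s}v\,ds$. Let $h=fR-Au$ on $(0,T)$ and $h=0$ for $t>T$. By \eqref{int},
\[
\lambda^{-\alpha}\int_0^Te^{-\lambda t}h\,dt=U+\int_T^\infty e^{-\lambda t}(g_\alpha*h)\,dt .
\]
For $\lambda\ge1$, the last term has $L^2(\Omega)$ norm at most $e^{-(\lambda-1)T}\|h\|_{L^1(0,T;L^2(\Omega))}$. Since $\lambda^\alpha=\rho^2$, we obtain
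\[
(\rho^2+A)\lambda U=f\,\lambda\int_0^Te^{-\lambda t}R\,dt+O(e^{-\lambda T/2})\quad\text{in }L^2(\Omega).
\]
On the other hand, \eqref{wave} gives
\[
(\rho^2+A)V=fR_0+f\int_0^Le^{-\rho s}S\,ds-e^{-L\rho}\big(\partial_sv(L)+\rho v(L)\big).
\]
Both $U$ and $V$ belong to $H_0^1(\Omega)$, and $\rho^2+A\ge1$ for large $\rho$. Subtracting the two equations and using \eqref{src}, we get \eqref{duh}.

Finally, assume \eqref{obs} and let $\phi\in L^2(\omega)$. Then \eqref{duh} shows that
\[
\int_0^Le^{-\rho s}(v(s),\phi)\,ds=O(e^{-L\rho/2}).
\]
By Lemma \ref{lem:titch}, $(v(s),\phi)=0$ for $s\le L/2$. Since $L$ is arbitrary, the proof is complete.
\end{proof}

\section{Uniqueness}\label{sec:uni}

\begin{theorem}\label{thm:unique}
Let $0<\alpha<2$, $T>0$ and $f\in L^2(\Omega)$. Suppose that $|R(\cdot,0)|\ge r_0>0$ a.e.\ and that $R\in G^\mu$ for some $\mu<2/\alpha$, or more generally that $R$ satisfies \eqref{G}. Let $u$ solve \eqref{eq}. If $\partial_\nu u=0$ on $\Sigma\times(0,T)$, or if $u=0$ in $\omega\times(0,T)$, then $f=0$.
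\end{theorem}

By Section \ref{sec:sol} we may assume \eqref{obs}. Then $v=0$ in $\omega\times(0,\infty)$ by Theorem \ref{thm:duh}. The proof has three parts.

\subsection{Analyticity at a late time}

\begin{lemma}\label{lem:an}
There are $\sigma_0>\delta>0$ such that $v$ extends holomorphically to the disc $D=\{|z-\sigma_0|<\delta\}$, with values in $H^2(\Omega)\cap H_0^1(\Omega)$. The extension satisfies $v''+Av=fS$ in $D$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:trace} with $Y=1$, and put $C_0=e^\gamma$ and $c_0=1-e^{-\gamma}$. For $w$ as in that lemma and $\tau\ge\tau_0$,
\begin{equation}\label{interp}
\|w(\cdot,0)\|_{L^2(\Omega)}\le Ce^{C_0\tau}\|Pw\|_{L^2(Q_1)}+Ce^{-c_0\tau}\|w\|_{H^1(Q_1)} .
\end{equation}
Fix $M=32(1+C_0/c_0)$, and take $\chi\in C_c^\infty(M,7M)$ equal to $1$ on $[2M,6M]$. For $\xi\in\mathbb R$ and $\sigma\in(3M,5M)$ set
\[
K(z)=e^{i\xi z-|\xi|z^2/M},\qquad
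w(x,y)=\int_{\mathbb R}K(\sigma+iy-s)\chi(s)v(x,s)\,ds .
\]
The constants below do not depend on $\xi$ or $\sigma$. For real $s$ and $|y|\le1$,
\begin{equation}\label{K}
|K(\sigma+iy-s)|\le\exp\big(2|\xi|-|\xi|(\sigma-s)^2/M\big).
\end{equation}
Hence $\|w\|_{H^1(Q_1)}\le Ce^{3|\xi|}$. The function $w$ vanishes for $x\in\omega$ and for $x\in\partial\Omega$. Integration by parts gives
\[
Pw=\int_{\mathbb R}K(\sigma+iy-s)\big(\chi fS+2\chi'\partial_sv+\chi''v\big)\,ds .
\]
By \eqref{K}, the part of this integral with $|s-\sigma|\ge M$ is $O(e^{(2-M)|\xi|})$ in $L^2(Q_1)$.

For $|s-\sigma|\le M$ we have $\chi=1$, so the integrand is $KfS$. It is holomorphic in $\re s>0$. We move the path of integration to
\[
s=\sigma+r-i\eta\sgn\xi,\qquad \eta=(M-|r|)/2,\qquad |r|\le M .
\]
On this path,
\[
\log|K|\le|\xi|\Big(1-\eta+\frac{(\eta+1)^2-r^2}{M}\Big)
\le|\xi|\Big(3-\frac\eta2-\frac{r^2}M\Big)\le|\xi|\Big(3-\frac M8\Big).
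\]
Thus $\|Pw\|_{L^2(Q_1)}\le Ce^{(3-M/8)|\xi|}$. Taking $\tau=4|\xi|/c_0$ in \eqref{interp}, we obtain
\[
\|w(\cdot,0)\|_{L^2(\Omega)}\le Ce^{-|\xi|}
\]
for large $|\xi|$, and hence for all $\xi$.

By Lemma \ref{lem:fbi}, $v$ is real analytic on $(3M,5M)$ with values in $L^2(\Omega)$. So it extends holomorphically to a disc $D$ about $\sigma_0=4M$. For a large constant $b$, the identity
\[
v=(A+b)^{-1}(fS-v''+bv)
\]
holds on the real diameter of $D$, and therefore in all of $D$. This gives the remaining assertions.
\end{proof}

\subsection{Continuation to imaginary time}

\begin{lemma}\label{lem:imag}
There is $Z\in C([0,\delta);H_0^1(\Omega))\cap C^1([0,\delta);L^2(\Omega))$ which vanishes for $x\in\omega$ and satisfies
\[
PZ=fS(iy)\quad\text{for }0<y<\delta,\qquad Z(0)=0,\qquad \partial_yZ(0)=ifR_0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal U(r)$, $r\in\mathbb R$, be the group of the homogeneous wave equation on $H_0^1(\Omega)\times L^2(\Omega)$. Put $\mathbf v=(v,v')$ and $\mathbf F=(0,fS)$. Let $H$ be the set of $z$ with $\im z\ge0$ such that $z+r\in D$ for some $r\ge0$. For such $z$ and $r$ define
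\begin{equation}\label{cont}
\mathbf v(z)=\mathcal U(-r)\mathbf v(z+r)-\int_0^r\mathcal U(-r')\mathbf F(z+r')\,dr' .
\end{equation}
In other words, we solve the wave equation backwards along horizontal lines. The result does not depend on $r$, because $\mathbf v$ already solves this equation along horizontal segments of $D$. On $[0,\sigma_0]$ it agrees with the original $\mathbf v$.

Near any given point of $H$ we can keep $r$ fixed in \eqref{cont}. Hence $\mathbf v$ is continuous on $H$ and holomorphic in its interior. There its second component is $v'$, and $v''+Av=fS$ holds in $H^{-1}(\Omega)$. By the identity theorem, $v(z)=0$ in $\omega$ for all $z\in H$.

Since $i[0,\delta)\subset H$, we can take $Z(y)=v(iy)$. The initial values follow from $\mathbf v(0)=(0,fR_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
Let $Y=\delta/2$, and let $w$ be the odd extension of $Z$ to $Q_Y$. Since $Z(0)=0$, we have $w\in H^1(Q_Y)$ and
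\[
Pw=\sgn(y)\,fS(i|y|).
\]
In particular $|Pw|\le C|f(x)|$. By \eqref{weight},
\[
\int_{-Y}^Ye^{2\tau\varphi(x,y)}\,dy\le C\tau^{-1/2}e^{2\tau\varphi(x,0)} .
\]
Lemma \ref{lem:trace} therefore yields
\[
r_0^2\int_\Omega e^{2\tau\varphi(x,0)}|f|^2\,dx
\le C\tau^{-1/2}\int_\Omega e^{2\tau\varphi(x,0)}|f|^2\,dx+Ce^{2\tau e^{-\gamma}} .
\]
For large $\tau$, the first term on the right is absorbed by the left side. Since $\varphi(x,0)\ge1$, we get
\[
\|f\|_{L^2(\Omega)}^2\le Ce^{-2\tau(1-e^{-\gamma})}.
\]
Letting $\tau\to\infty$ gives $f=0$. \qed

\section{Non-uniqueness}\label{sec:non}

\begin{theorem}\label{thm:counter}
Let $0<\alpha<2$, $T>0$ and $A=-\Delta$. Let $B$ be an open ball with $\overline B\subset\Omega$. There are real functions $f\in C^\infty(\overline\Omega)$ and $R\in C^\infty(\overline\Omega\times[0,T])$ with the following properties.
\begin{enumerate}
\item $f\not\equiv0$ and $\supp f\subset\overline B$.
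\item $1/2\le R\le3/2$, and $R\in G^\mu$ for every $\mu>2/\alpha$. Moreover, $R-1$ vanishes outside $B$ and vanishes to infinite order at $t=0$.
\item Problem \eqref{eq} has a solution $u$ which vanishes in $(\Omega\setminus B)\times(0,T)$.
\end{enumerate}
\end{theorem}

We build $f$ from thin oscillating shells that accumulate at $\partial B$. Each shell emits a very weak signal. This signal is absorbed inside the next shell by a small change of $R$.

Since $T$ is arbitrary, a translation and the scaling $(x,t)\mapsto(\kappa x,\kappa^\beta t)$ allow us to assume $B=\{|x|<2\}$.

\subsection{The shells}
For $j\ge j_0$, with $j_0$ large, put
\[
r_j=2-\frac1j,\quad \ell_j=r_{j+1}-r_j,\quad c_j=r_j+\frac{\ell_j}2,\quad \xi_j=2^j,\quad b_j=e^{-j^2}.
\]
Fix a real $\psi\in C_c^\infty(1/4,3/4)$ such that $\psi=1$ on $[1/3,2/3]$ and $|\psi^{(N)}|\le C^{N+1}N!^2$ for all $N$. Define
\[
f_j(x)=b_j\,\psi\Big(\frac{|x|-r_j}{\ell_j}\Big)\cos\big(\xi_j(|x|-c_j)\big),\qquad f=\sum_{j\ge j_0}f_j .
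\]
The supports of the $f_j$ are disjoint, and $\|f_j\|_{C^m}\le C_mb_j\xi_j^m$. Thus $f$ is smooth and satisfies (1). We take $j_0$ so large that $\ell_j\xi_j\ge6$ for $j\ge j_0$. On the shell
\[
I_j=\{x:\ \big||x|-c_j\big|\le1/\xi_j\}
\]
we then have
\begin{equation}\label{lobe}
f=f_j\ge b_j/2,\qquad |\nabla^m(1/f)|\le C_mb_j^{-1}\xi_j^m .
\end{equation}

Let $u_j$ be the solution in $\mathbb R^n$ of $u_j=g_\alpha*(f_j+\Delta u_j)$. Its Fourier transform in $x$ is
\[
t^\alpha E_{\alpha,\alpha+1}(-|\zeta|^2t^\alpha)\,\widehat{f_j}(\zeta).
\]
For $\alpha<2$, the Mittag-Leffler function $E_{\alpha,\alpha+1}$ is bounded on $(-\infty,0]$. Hence, for every $m$,
\begin{equation}\label{uj}
\|u_j(t)\|_{H^m(\mathbb R^n)}\le Ct^\alpha\|f_j\|_{H^m(\mathbb R^n)} .
\end{equation}

\subsection{An estimate for the signal of one shell}

\begin{lemma}\label{lem:signal}
Extend $u_j$ by zero to $t<0$. Then $u_j$ is smooth on $I_{j+1}\times\mathbb R$. For $x\in I_{j+1}$, $0\le t\le T$ and $k,m\ge0$,
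\[
|\partial_t^k\nabla^mu_j(x,t)|\le C_m^{k+1}\,b_j\exp(-2^{j/3})\,\ell_j^{-n-m-\beta(k+1)}\,k!^\beta ,
\]
where $C_m$ does not depend on $j$ or $k$.
\end{lemma}

\begin{proof}
For $\re\lambda=1$, the Laplace transform of $u_j$ is $\lambda^{-1}(\lambda^\alpha-\Delta)^{-1}f_j$. Let $\theta=\arg\lambda^\alpha$, so that $|\theta|\le\alpha\pi/2<\pi$. The convolution kernel of $(\lambda^\alpha-\Delta)^{-1}$ is
\[
\Phi_\lambda(z)=\int_{e^{-i\theta/2}\mathbb R_+}(4\pi\sigma)^{-n/2}\exp\Big(-\lambda^\alpha\sigma-\frac{z\cdot z}{4\sigma}\Big)\,d\sigma .
\]
Write $\ell=\ell_j$. Suppose that $z\in\mathbb C^n$ lies within distance $c\ell$ of a real vector of length at least $\ell/4$, where $c=c(\alpha)$ is small. Since $\cos(\theta/2)\ge\cos(\alpha\pi/4)>0$, the real part of the exponent is at most
\[
-c'\big(|\lambda|^\alpha|\sigma|+\ell^2/|\sigma|\big).
\]
Apply the arithmetic--geometric mean inequality to half of this quantity, and use the other half to bound the integral. This shows that $\Phi_\lambda$ is holomorphic at such $z$, with
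\begin{equation}\label{Phi}
|\Phi_\lambda(z)|\le C\ell^{-n}\exp(-c\ell|\lambda|^{1/\beta}).
\end{equation}

A point $x\in I_{j+1}$ has distance at least $\ell/4$ from $\supp f_j$. In polar coordinates,
\[
\nabla^m(\lambda^\alpha-\Delta)^{-1}f_j(x)=b_j\int_{\mathbb S^{n-1}}\int_0^\infty\cos\big(\xi_j(r-c_j)\big)\,\Psi(r,e)\,dr\,de,
\]
where
\[
\Psi(r,e)=\psi\Big(\frac{r-r_j}{\ell}\Big)\,r^{n-1}\,\nabla^m\Phi_\lambda(x-re).
\]
By \eqref{Phi}, Cauchy's estimates and Leibniz's rule,
\[
|\partial_r^N\Psi|\le C_m\ell^{-n-m}(C/\ell)^NN!^2\exp(-c\ell|\lambda|^{1/\beta}).
\]
We integrate by parts $N$ times in $r$, where $N$ is the integer part of a small multiple of $(\ell\xi_j)^{1/2}$. With this choice,
\[
\big(C/(\ell\xi_j)\big)^NN!^2\le C\exp\big(-c(\ell\xi_j)^{1/2}\big)\le C\exp(-2^{j/3}).
\]
Therefore
\[
|\nabla^m(\lambda^\alpha-\Delta)^{-1}f_j(x)|\le C_mb_j\ell^{-n-m}\exp(-2^{j/3})\exp(-c\ell|\lambda|^{1/\beta}).
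\]
We can now invert the Laplace transform along $\re\lambda=1$ and differentiate under the integral sign. The lemma follows from
\[
\int_{\re\lambda=1}|\lambda|^k\exp(-c\ell|\lambda|^{1/\beta})\,|d\lambda|\le C^{k+1}\ell^{-\beta(k+1)}k!^\beta. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Take a real $\chi\in C^\infty(\mathbb R)$ equal to $1$ on $(-\infty,-1/2]$ and to $0$ on $[1/2,\infty)$. Put
\[
\chi_j(x)=\chi\big(\xi_{j+1}(|x|-c_{j+1})\big),\qquad e_j=2\nabla\chi_j\cdot\nabla u_j+u_j\Delta\chi_j .
\]
Then $\chi_j$ is supported in $B$ and equals $1$ on $\supp f_j$. The function $e_j$ is supported in the interior of $I_{j+1}$. Multiplication by $\chi_j$ commutes with convolution in time, so
\begin{equation}\label{piece}
\chi_ju_j=g_\alpha*\big(f_j-e_j+\Delta(\chi_ju_j)\big).
\end{equation}
Define
\[
u=\sum_{j\ge j_0}\chi_ju_j,\qquad R=1-\sum_{j\ge j_0}\frac{e_j}{f},
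\]
where $e_j/f$ is taken to be zero outside $I_{j+1}$.

By \eqref{uj} and the decay of $b_j$, the series for $u$ converges in $C([0,T];H^m(\mathbb R^n))$ for every $m$. The same is true of $\sum e_j$. Summing \eqref{piece} gives $u=g_\alpha*(fR+\Delta u)$. Clearly $u=0$ outside $B$. This proves (3).

It remains to estimate $R$. The quantities $b_j/b_{j+1}$, $\xi_{j+1}$ and $\ell_j^{-1}$ grow at most exponentially in $j$, and $\ell_j^{-1}\le2j^2$. So Lemma \ref{lem:signal} and \eqref{lobe} give
\[
|\partial_t^k\nabla^m(e_j/f)|\le C_m^{k+1}\exp(-2^{j/4})\,j^{2\beta k}\,k!^\beta .
\]
Let $\epsilon>0$. The inequality $y^k\le k!\,e^y$ with $y=j^{2\beta/\epsilon}$ shows that
\[
j^{2\beta k}\le k!^{\epsilon}\exp(\epsilon j^{2\beta/\epsilon}).
\]
Hence
\[
|\partial_t^k\nabla^m(e_j/f)|\le C_{m,\epsilon}^{k+1}\,2^{-j}\,k!^{\beta+\epsilon},
\]
with constants independent of $j$ and $j_0$. Thus $R$ is smooth and belongs to $G^{\beta+\epsilon}$ for every $\epsilon>0$. If $j_0$ is large, then $|R-1|\le1/2$. Each $e_j$ is smooth across $t=0$ and vanishes for $t<0$, so $R-1$ vanishes to infinite order at $t=0$. This proves (2). \qed

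\subsection{A coefficient problem}
Consider the determination of a potential $q(x)$ in
\begin{equation}\label{coef}
\partial_t^\alpha(w-w_0)-\Delta w+q(x)w=F(x,t).
\end{equation}
The equation is understood in the integrated form used in \eqref{int}, with $w\in L^2(0,T;H^2(\Omega))$. The source $F$, the initial value $w_0$ and the Dirichlet data are known.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $w_1,w_2$ solve \eqref{coef} with real potentials $q_1,q_2\in L^\infty(\Omega)$ and with the same $F$, $w_0$ and Dirichlet data. Assume that $|w_0|\ge r_0>0$, and that $w_1\in G^\mu$ for some $\mu<2/\alpha$, with $w_1(\cdot,0)=w_0$. If $\partial_\nu w_1=\partial_\nu w_2$ on $\Sigma\times(0,T)$, then $q_1=q_2$.
\item There are a smooth $F$, smooth potentials $q_1\ne q_2$, and corresponding solutions $w_1,w_2$ with $w_0=1$, such that $w_1=w_2=1$ near $\partial\Omega$ for all $t$. Moreover, $w_1\in G^\mu$ for every $\mu>2/\alpha$.
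\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the difference $w_2-w_1$ solves \eqref{eq} with $A=-\Delta+q_2$, $f=q_1-q_2$ and $R=w_1$. Theorem \ref{thm:unique} applies.

For (2), take $f$, $R$ and $u$ from Theorem \ref{thm:counter}, and set
\[
q_1=f,\quad w_1=R,\quad q_2=0,\quad w_2=R+u,\quad F=\partial_t^\alpha(R-1)-\Delta R+fR .
\]
Both pairs satisfy \eqref{coef}. The function $F$ is smooth because $R-1$ vanishes to infinite order at $t=0$.
\end{proof}

\begin{remark}\label{rem:end}
At the critical order $\mu=2/\alpha$, Theorem \ref{thm:unique} covers the factors satisfying \eqref{G}, which form the Beurling class of that order. We do not decide the rest of $G^{2/\alpha}$. Nor do we settle the coefficient problem with $F=0$, arbitrary $\Sigma$ and a general smooth $w_0$, since $w_1$ then need not satisfy \eqref{G}.
\end{remark}

\appendix
\section{Some classical results}

The first lemma is the main step in the usual proof of Titchmarsh's convolution theorem; see \cite[Chapter VI, \S5]{Yos}.

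\begin{lemma}\label{lem:titch}
Let $h\in C([0,L])$ and $0<\ell\le L$. If $\int_0^Le^{-\rho s}h(s)\,ds=O(e^{-\ell\rho})$ as $\rho\to+\infty$, then $h=0$ on $[0,\ell]$.
\end{lemma}

\begin{proof}
The function $\int_0^\ell e^{\rho(\ell-s)}h(s)\,ds$ is entire and of exponential type. It is bounded for $\re\rho\le0$ and on the positive real axis. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, it is bounded, hence constant. It tends to zero as $\rho\to-\infty$, so it vanishes identically.
\end{proof}

The second lemma is the Bros--Iagolnitzer criterion. For scalar functions and $M=1$, see \cite[Chapter V]{BCH}. General $M$ follows by scaling. The vector-valued case follows because a weakly real analytic function with values in a Banach space is real analytic \cite[\S9]{KM}.

\begin{lemma}\label{lem:fbi}
Let $h$ be a continuous, compactly supported function from $\mathbb R$ to a Hilbert space. Let $J$ be an open interval and $M>0$. If
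\[
\Big\|\int_{\mathbb R}e^{i\xi(\sigma-s)-|\xi|(\sigma-s)^2/M}h(s)\,ds\Big\|\le Ce^{-c|\xi|}\qquad(\sigma\in J,\ \xi\in\mathbb R),
\]
then $h$ is real analytic on $J$.
\end{lemma}

For the third lemma, take $\omega_0\Subset\omega$ nonempty and open. By \cite[Lemma 1.1]{FI}, there is $d\in C^\infty(\overline\Omega)$ such that $0<d\le1$ in $\Omega$, $d=0$ on $\partial\Omega$, and $\nabla d\ne0$ on $\overline\Omega\setminus\omega_0$. For $Y>0$ put
\[
\varphi(x,y)=\exp\big(\gamma(d(x)-8y^2/Y^2)\big).
\]
This weight has no critical point with $x\notin\omega_0$, and its outward conormal derivative on $\partial\Omega\times[-Y,Y]$ is negative. The standard elliptic Carleman estimate with Dirichlet condition \cite{LR,LLR} therefore reads as follows.

\begin{lemma}\label{lem:carl}
There are $\gamma,\tau_0,C>0$, depending only on $\Omega$, $\omega$, $A$ and $Y$, such that
\[
\int_{Q_Y}e^{2\tau\varphi}\big(\tau^3|W|^2+\tau|\nabla_{x,y}W|^2+\tau^{-1}|\nabla^2_{x,y}W|^2\big)\le C\int_{Q_Y}e^{2\tau\varphi}|PW|^2
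\]
for all $\tau\ge\tau_0$ and all $W\in H^2(Q_Y)$ that vanish on $\partial\Omega\times(-Y,Y)$, in $\omega\times(-Y,Y)$, and near $y=\pm Y$.
\end{lemma}

The bounded potential $q$ is absorbed by the left side. The second-order term follows from the other two by applying the $H^2$ elliptic estimate to $e^{\tau\varphi}W$.

\end{document}
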